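# Unitary transformations of empirical processes with arbitrary tangent spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khmaladze's unitary transformation maps one goodness of fit problem onto another if the two distributions are equivalent and the two families have the same finite number of parameters. We remove these conditions. For any distribution and any tangent space of infinite codimension, there is a single one-to-one transformation to Brownian motion, or to any of its finite-rank projections. It converges weakly on exactly those pregaussian classes on which the untransformed process converges. A transformation adapted to the class achieves convergence on any prescribed pregaussian class. We also give versions with estimated parameters, of finite or infinite dimension, and examples which mark the limits of these results.

## 1. Introduction

Suppose $X_1,\dots,X_n$ are independent observations from a distribution $F$ on $\mathbb R^d$, and write

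$$v_n(\phi)=v_{nF}(\phi)=\frac1{\sqrt n}\sum_{i=1}^n[\phi(X_i)-E\phi(X_i)],\qquad \phi\in L_2(F).$$

A hypothesis containing $F$ determines a closed subspace $S_F\subset L_2(F)$, spanned by the constants and the score functions. Let $\Pi_F$ be the orthogonal projector onto $H_F=S_F^\perp$. To first order, efficient estimation of the parameters replaces $v_n$ by the projected process $\hat v_n(\phi)=v_n(\Pi_F\phi)$. Its limit $\hat v_F$ depends on the hypothesis.

Khmaladze [11, Theorem 7] proved the following. If $G\ll F$, $l=\sqrt{dG/dF}$ and $\dim S_F=\dim S_G<\infty$, then there is a unitary operator $\hat K$, a finite-rank perturbation of the identity, such that $\hat v_F(\hat K(l\psi))$ is distributed as $\hat v_G(\psi)$. The transformation is one-to-one when $F$ and $G$ are equivalent. Testing problems are thereby sorted into classes, labelled by the null sets of $F$ and the number of parameters.

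We show that neither label is needed, and that $S_F$ may be infinite-dimensional. For the Gaussian limits alone this would be immediate, since all separable infinite-dimensional Hilbert spaces are isometric. The difficulty is that an isometry can destroy weak convergence of the empirical process. A finite-rank correction cannot do so, but it cannot change the number of parameters either. The simplest instance of what we use instead is the following.

**Proposition 1.** *Let $u_n$ be the uniform empirical process on $[0,1]$, let $r_0=1$, and let $r_1,r_2,\dots$ be the Rademacher functions. Then*

$$w_n(\psi)=u_n(\psi)+\sum_{k\ge0}\langle\psi,r_k\rangle\,[u_n(r_{k+1})-u_n(r_k)]$$

*is a one-to-one transformation of $u_n$. On an $L_2$-bounded class, $w_n$ converges to Brownian motion if and only if $u_n$ converges to Brownian bridge.*

The correction is harmless because, on the span of the Rademacher functions, the empirical process is no larger than its Gaussian limit, up to a constant. Our key step, Lemma 2, is that *every* infinite-dimensional subspace of $L_2(F)$ contains an infinite-dimensional subspace with this property. The main result, Theorem 2, is built on it.

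Let us recall what was known. The transformation of [11] has been carried over to conditional distributions and regression [12, 13], to point processes [7], and to smooth tests [21], where a reference family with fewer parameters is also discussed. These constructions rotate finitely many score functions, conditionally on the covariates where there are any. The martingale transformation [9, 10] leads to Brownian motion for any finite number of parameters. It has been adapted to particular models with nuisance functions [14, 19]. For general semiparametric hypotheses, Bickel, Ritov and Stoker [6] base tests on projected processes and obtain critical values by bootstrap. We know of no earlier one-to-one transformation to a standard process with weak convergence for an arbitrary tangent space.

There is a gain even in the setting of [11]. For distributions without atoms, our transformation converges on every Donsker class. That of [11] fails on some Donsker class whenever $\log l$ is unbounded.

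Section 2 introduces the operators which replace those of finite rank. Section 3.1 contains the main result, and Section 3.2 treats a prescribed pregaussian class. Sections 3.3 and 3.4 deal with estimated parameters. Section 4 gives three counterexamples.

## 2. Preliminaries: rotations and dominated operators

Let $w_F$ be the function-parametric $F$-Brownian motion, that is, the centred Gaussian process with covariance $\langle\phi,\phi'\rangle_F$. Then $\hat v_F(\phi)=w_F(\Pi_F\phi)$. We use the same notation for a target distribution $G$ and a closed subspace $S_G\subset L_2(G)$. We assume $1\in S_F$, but we allow $S_G=\{0\}$, in which case $\hat v_G=w_G$.

Throughout, $H_F$ and $H_G$ are infinite-dimensional. If $H_F$ is finite-dimensional, $\hat v_n$ is only a random vector and there is no question of tightness.

Call $U:L_2(G)\to L_2(F)$ a *rotation* if it vanishes on $S_G$ and maps $H_G$ unitarily onto $H_F$. Then $U^*U=\Pi_G$ and $UU^*=\Pi_F$. Hence $\hat v_F(U\,\cdot)$ is distributed as $\hat v_G$. The transformation is one-to-one, because $\hat v_n(\phi)$ is the value of the process $\hat v_n(U\,\cdot)=v_n(U\,\cdot)$ at $U^*\phi$.

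Under local alternatives with score $a$, Le Cam's third lemma gives this process the asymptotic shift

$$\langle U\psi,a\rangle_F=\langle\psi,U^*a\rangle_G,\qquad\text{where }\ \|U^*a\|_G=\|\Pi_Fa\|_F. \tag{1}$$

So the distance from each local alternative to the hypothesis is preserved.

To avoid questions of measurability, all classes of functions are countable. For rectangles, take those with rational corners. Put

$$|Z|_\Psi=\sup_{\psi\in\Psi}|Z(\psi)|,\qquad \gamma(\Psi)=E|w|_\Psi,\qquad \Psi_\delta=\{\psi-\psi':\psi,\psi'\in\Psi,\ \|\psi-\psi'\|\le\delta\},$$

where $w$ is the Brownian motion on the space containing $\Psi$. For a bounded operator $B$,

$$\gamma(B\Psi)\le\|B\|\gamma(\Psi),\qquad \sup_{\psi\in\Psi}\|\psi\|\le\sqrt{\pi/2}\,\gamma(\Psi). \tag{2}$$

The first inequality follows from Jensen's inequality: $\|B\|w$ is distributed as the sum of $w(B\,\cdot)$ and an independent centred Gaussian process.

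A class is *pregaussian* if it is totally bounded and $\gamma(\Psi_\delta)\to0$ as $\delta\to0$. A class $\Phi\subset L_2(F)$ is *Donsker* if it is bounded in $L_2(F)$ and $v_n$ converges weakly in $\ell^\infty(\Phi)$ to a tight limit. We use the following standard facts [20, Sections 1.5, 2.3 and 2.10].

- $\Phi$ is Donsker if and only if it is totally bounded and $|v_n|_{\Phi_{\delta_n}}\to0$ in probability whenever $\delta_n\to0$.
- Donsker classes are pregaussian, and their sums, differences and subclasses are Donsker.
- A sequence of processes is asymptotically tight if it can be approximated arbitrarily well, in the sense of $\sup_nE|\cdot|_\Phi$, by asymptotically tight sequences.
- Every Donsker class satisfies

$$t^2F\Big\{\sup_{\phi\in\Phi}|\phi|\ge t\Big\}\to0,\qquad t\to\infty. \tag{3}$$

Call a bounded operator $A$ with values in $L_2(F)$ *dominated*, with constant $C$, if

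$$\sup_{n\ge1}E|v_n(A\,\cdot)|_\Psi\le C\gamma(\Psi)\qquad\text{for all }\Psi.$$

Call a closed subspace dominated if its orthogonal projector is dominated.

**Lemma 1.** *(i) Sums of dominated operators are dominated. If $A$ is dominated with constant $C$ and $B$ is bounded, then $AB$ is dominated with constant $C\|B\|$. In particular, every bounded operator with range in a dominated subspace is dominated.*

*(ii) If $A$ has finite rank $m$, then $E|v_n(A\,\cdot)|_\Psi\le\sqrt m\,\|A\|\sup_\Psi\|\psi\|$, and so $A$ is dominated.*

*(iii) A dominated operator maps pregaussian classes to Donsker classes.*

*(iv) For the uniform distribution, the closed span of $r_0,r_1,\dots$ is dominated.*

*Proof.* Part (i) follows from (2). For (ii), expand $A\psi$ in an orthonormal basis of the range and apply the Cauchy–Schwarz inequality. For (iii), the definition applied to $\Psi_\delta$ gives asymptotic equicontinuity of $v_n(A\,\cdot)$.

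For (iv), note that $v_n(r_0)=0$ and that the $r_k(X_i)$, $k,i\ge1$, are independent signs. Multiply them by the moduli of independent standard normal variables. Jensen's inequality then gives the constant $\sqrt{\pi/2}$. ∎

*Proof of Proposition 1.* Define $\sigma$ by

$$\sigma r_k=r_{k+1}\quad(k\ge0),\qquad \sigma\psi=\psi\quad\text{if }\psi\perp r_0,r_1,\dots. \tag{4}$$

This is an isometry onto the orthogonal complement of the constants, and $w_n=u_n(\sigma\,\cdot)$. Either of the two convergences forces the class to be pregaussian. Since $\sigma-I$ is dominated, Lemma 1(iii) shows that they are equivalent. ∎

## 3. The main result and its corollaries

Identify $L_2(G)$ with $L_2(F)$ by a unitary operator $L$. One may take $L\psi=l\psi$ when $F$ and $G$ are equivalent, or a change of variables when they have no atoms. Some unitary $L$ exists in every case. The operator $\Pi_FL$ annihilates a subspace, possibly of infinite dimension. We make room for this subspace inside a dominated part of $H_F$, where it cannot affect weak convergence.

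### 3.1. The case of fixed $F$

**Lemma 2.** *Every closed infinite-dimensional subspace $H\subset L_2(F)$ contains a closed infinite-dimensional subspace which is dominated with constant $14$.*

No moments beyond the second are assumed, and $H$ need not contain a nonzero bounded function. Step 1 below is a form of the subsequence principle [1, 3, 8], and Step 2 uses a conditional coupling in the manner of [4]. The error of that coupling need not be small in $L_2$. We arrange that, for each $n$, at most one of its coordinates is neither negligible nor already Gaussian.

*Proof. Step 1: mixed normal limits.* Take an orthonormal sequence $h_k\in H$, and let $X\sim F$. Along a subsequence, $(X,h_k(X))$ converges in law to some $(X,\xi)$ with $E\xi^2\le1$. Because the first marginal is fixed,

$$E\,b(X)c(h_k(X))\to E\,b(X)c(\xi) \tag{5}$$

for bounded Borel $b$ and bounded continuous $c$. By uniform integrability, (5) also holds for $c(y)=y$. Since $h_k\to0$ weakly, we get $E(\xi\mid X)=0$.

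Put $s^2(X)=E(\xi^2\mid X)$, with $s\ge0$, and $\chi(t,X)=E(e^{it\xi}\mid X)$. In

$$E\exp\Big\{iu^TX+itN^{-1/2}\sum_{j=1}^Nh_{k_j}(X)\Big\}$$

let $k_N,\dots,k_1$ tend to infinity in turn. By (5) the result is $Ee^{iu^TX}\chi(t/\sqrt N,X)^N$. As $N\to\infty$, this tends to the characteristic function of $(X,s(X)g)$, where $g$ is standard normal and independent of $X$.

Each of these successive limits is a weak limit of probability laws, and weak convergence is metrizable. We can therefore choose normalized sums $f_m$ of the $h_k$, over disjoint sets of indices, such that

$$(X,f_m(X))\Rightarrow(X,s(X)g).$$

The $f_m$ are orthonormal. As in (5), the convergence holds jointly with any finite number of Borel functions of $X$. Hence $f_m\to0$ in probability on $\{s=0\}$. Also, $f_m/s$ is asymptotically standard normal conditionally on any Borel subset of $\{s>0\}$ of positive probability.

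*Step 2: coupling.* Adjoin to $X$ independent uniform variables $V_1,V_2,\dots$, and extend each observation and the process $v_n$ accordingly. Let $\bar s=\lceil s\rceil$, so that $E\bar s^2\le4$. Put $y_m=\lfloor mf_m/s\rfloor/m$ on $\{s>0\}$, and $y_m=0$ elsewhere.

We choose inductively indices $m_1<m_2<\cdots$, integers $1=n_0<n_1<\cdots$, and variables $g_k$, where $g_k$ is a function of $\bar s,y_{m_1},\dots,y_{m_k},V_k$.

At stage $k$, the variables $\bar s,y_{m_1},\dots,y_{m_{k-1}}$ generate a countable partition. On each cell of positive probability, let $D_m$ be the conditional distribution function of $y_m$, and set

$$g^{(m)}=D^{-1}\big(D_m(y_m-)+V_k[D_m(y_m)-D_m(y_m-)]\big),$$

where $D$ is the standard normal distribution function. Given the cell and $V_1,\dots,V_{k-1}$, this variable is standard normal. It is therefore independent of $(\bar s,g_1,\dots,g_{k-1})$.

On each cell in $\{s>0\}$, $D_m\to D$ uniformly and the $y_m$ are tight. So $g^{(m)}-f_m/s\to0$ in probability on that cell. It follows that $f_m-sg^{(m)}\to0$ in probability. The $L_2$-norm of this difference is at most $3$, so it also tends to $0$ in $L_1$. Choose $m_k$ so large that, with

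$$g_k=g^{(m_k)},\qquad \rho_k=f_{m_k},\qquad d_k=\rho_k-sg_k,$$

we have

$$E|d_k|\le2^{-k}/\sqrt{n_{k-1}}. \tag{6}$$

Then choose $n_k$ so that, for all $n\ge n_k$, the vector $(v_n(d_j))_{j\le k}$ is within $L_1$-Wasserstein distance $1$ of its normal limit. This is possible by the central limit theorem, since the second moments are bounded.

The $g_k$ are independent standard normal variables, jointly independent of $\bar s$. Consequently, for finitely supported $t\in\ell_2$,

$$\Big\|\sum t_kd_k\Big\|_2\le|t|+\Big\|\bar s\sum t_kg_k\Big\|_2\le3|t|. \tag{7}$$

*Step 3: domination.* We show that the closed span of the $\rho_k$ is dominated. By approximation and monotone convergence, it suffices to consider a finite set $T$ of finitely supported coefficient vectors. Write

$$p(x)=\max_{t\in T}\Big|\sum t_kx_k\Big|,\qquad \gamma=Ep(\mathbf g),\qquad \lambda=\max_{t\in T}|t|,$$

where $\mathbf g=(g_k)$. The seminorm $p$ is $\lambda$-Lipschitz. Symmetrization, the contraction principle and the independence of $\bar s$ and $\mathbf g$ give

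$$Ep\big((v_n(sg_k))_k\big)\le2Ep\Big(n^{-1/2}\sum_i\varepsilon_i\bar s_i\mathbf g_i\Big)=2\gamma\,E\Big(n^{-1}\sum_i\bar s_i^2\Big)^{1/2}\le4\gamma.$$

Now let $n_k\le n<n_{k+1}$, and split $(v_n(d_j))_j$ into three parts.

- The coordinates $j\le k$ contribute at most $3\gamma+\lambda$ to $Ep$, by (7), (2) and the choice of $n_k$.
- The coordinate $k+1$ contributes at most $3\lambda$, by (7).
- For $j\ge k+2$, (6) gives $E|v_n(d_j)|\le2\sqrt n\,E|d_j|\le2^{1-j}$. These coordinates together contribute at most $\lambda$.

Thus $Ep((v_n(\rho_k))_k)\le7\gamma+5\lambda$, which is at most $14\gamma$ by (2). ∎

**Theorem 2.** *Let $F,G,S_F,S_G$ be arbitrary, subject to the conventions of Section 2, and let $L:L_2(G)\to L_2(F)$ be unitary.*

*(i) If $\dim S_G=m<\infty$, there is a rotation $U$ such that, for all $n$ and all $\Psi$,*

$$E\sup_{\psi\in\Psi}|\hat v_n(U\psi)-\hat v_n(L\psi)|\le(28+3\sqrt m)\,\gamma(\Psi). \tag{8}$$

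*(ii) For general $S_G$, a rotation $U$ with $U-\Pi_FL$ dominated exists if and only if $\Pi_FL(I-\Pi_G)$ is dominated.*

*(iii) Let $U$ be as in (i) or (ii). For every pregaussian class $\Psi$, we have $\hat v_n(U\,\cdot)\Rightarrow\hat v_G$ in $\ell^\infty(\Psi)$ if and only if $\hat v_n$ converges weakly to a tight limit on $L\Psi$.*

In particular, $m=0$ turns any projected empirical process into one whose limit is Brownian motion.

*Remark.* For equivalent $F$ and $G$, the operator $\Pi_F\hat KL$ of [11], with $L\psi=l\psi$, is a rotation which differs from $\Pi_FL$ by finite rank. Such a correction cannot go further. If $m<\infty$ and $U-\Pi_FL$ is even compact, invariance of the Fredholm index of operators from $L_2(G)$ to $H_F$ forces $\dim S_F=m$.

*Proof of Theorem 2.* We begin with a construction common to (i) and (ii). Suppose that $H_F=\mathcal N\oplus H_1$, with $\mathcal N$ dominated and $H_1$ infinite-dimensional, and that $J:H_1\to H_G$ is an isometry, not necessarily onto. By Lemma 2, write $H_1=\mathcal R\oplus H_2$, with $\mathcal R$ dominated and infinite-dimensional.

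The space $H_G\ominus JH_2$ contains $J\mathcal R$, so it is infinite-dimensional. Let $U$ map it unitarily onto $\mathcal N\oplus\mathcal R$. Put $U=J^{-1}$ on $JH_2$ and $U=0$ on $S_G$. Then $U$ is a rotation, and $U^*=J$ on $H_2$. Hence

$$\operatorname{range}(U-J^*)\subset\mathcal N\oplus\mathcal R, \tag{9}$$

and $U-J^*$ is dominated.

(i) Take $\mathcal N=\Pi_FLS_G$, which has dimension at most $m$. Then $L^*H_1\perp S_G$, so we may take $J=L^*|_{H_1}$. By (9), the operator $U-\Pi_FL$ has range in $\mathcal N\oplus\mathcal R$, and its norm is at most $2$. Its component in $\mathcal R$ is dominated with constant $28$. Its component in $\mathcal N$ is dominated with constant $2\sqrt{\pi m/2}\le3\sqrt m$. This proves (8).

(ii) Put $A=\Pi_FL(I-\Pi_G)$ and $Q=\Pi_FL\Pi_G$. Necessity follows from $A=-(U-\Pi_FL)(I-\Pi_G)$.

Conversely, suppose $A$ is dominated. On $H_F$, put $T=AA^*$, so that $QQ^*=I-T$. If a Borel function satisfies $|\varphi(t)|\le Ct$ on $[0,1]$, then $\varphi(T)$ has the form $AB$ with $B$ bounded, and so is dominated. In particular, the spectral subspace $\mathcal N$ of $T$ corresponding to $(1/2,1]$ is dominated.

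If $H_1=H_F\ominus\mathcal N$ is finite-dimensional, then all of $H_F$ is dominated and any rotation will do. Otherwise take $J=Q^*(I-T)^{-1/2}$ on $H_1$. This is an isometry into $H_G$, and

$$J^*-Q=\varphi(T)Q,\qquad \varphi(t)=(1-t)^{-1/2}\mathbf 1_{\{t\le1/2\}}-1,\qquad|\varphi(t)|\le2t.$$

Therefore $U-\Pi_FL=(U-J^*)+(J^*-Q)-A$ is dominated.

(iii) By Lemma 1, $(U-\Pi_FL)\Psi$ is Donsker. So $U\Psi$ is Donsker if and only if $\Pi_FL\Psi$ is. The limit was identified in Section 2. ∎

**Corollary 3.** *Suppose $F$ and $G$ have no atoms, and $S_F,S_G$ have finite, possibly different, dimensions. There is a rotation $U$ such that an $L_2(G)$-bounded class $\Psi$ is $G$-Donsker if and only if $U\Psi$ is $F$-Donsker.*

*Proof.* By the isomorphism theorem for measure spaces, there is a map $\tau$, invertible modulo null sets, which carries $F$ to $G$. Take $L\psi=\psi\circ\tau$. Then $v_{nF}(L\,\cdot)$ is distributed as $v_{nG}$. With $U$ from Theorem 2(i), the operator $U-L$ is dominated, because $I-\Pi_F$ has finite rank. Either of the two Donsker properties makes $\Psi$ pregaussian, and Lemma 1(iii) completes the proof. ∎

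Here $F$ and $G$ may be mutually singular, or live in spaces of different dimensions.

### 3.2. Mapping of a prescribed class

If $\hat v_n(U\,\cdot)$ converges on $\Psi$ for some rotation $U$, then $\Pi_G\Psi$ is pregaussian. When $U$ may depend on $\Psi$, nothing else is needed, not even convergence of the untransformed process.

**Theorem 4.** *Let $S_F$ and $S_G$ be of any dimension, and let $\Pi_G\Psi$ be pregaussian. For every rotation $U_0$ and every $\varepsilon>0$, there is a rotation $U$ such that*

$$\hat v_n(U\,\cdot)\Rightarrow\hat v_G\ \text{ in }\ell^\infty(\Psi),\qquad \sup_{\psi\in\Psi}\|U\psi-U_0\psi\|_F\le\varepsilon.$$

By (1), the shift under a local alternative $a$ is then uniformly within $\varepsilon\|a\|_F$ of the shift prescribed by $U_0$.

*Proof.* The class $\Phi=U_0\Psi\subset H_F$ is pregaussian. Choose a finite-dimensional $\mathcal N\subset H_F$ within distance $\varepsilon/2$ of every point of $\Phi$, and put $H'=H_F\ominus\mathcal N$. By Lemma 2, choose a dominated $\mathcal R\subset H'$ of infinite dimension and infinite codimension in $H'$.

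Since $\Phi$ is totally bounded, $c_k=\sup_\Phi|\langle\phi,e_k\rangle_F|$ tends to $0$ along any orthonormal sequence $e_k\in H'$. Pass to a subsequence such that $\sum c_k<\infty$ and the closed span of the $e_k$ has infinite codimension in $H'$.

Define a unitary operator $V$ on $H_F$ as follows. It is the identity on $\mathcal N$. It maps the $e_k$ to an orthonormal basis $h_k$ of $H'\ominus\mathcal R$. It maps the remaining part of $H'$ onto $\mathcal R$.

For every $N$, the operator $V-\sum_{k>N}h_k\langle e_k,\cdot\rangle_F$ is dominated, while

$$\sup_nE\sup_{\phi\in\Phi}\Big|\sum_{k>N}\langle e_k,\phi\rangle_F\,v_n(h_k)\Big|\le\sum_{k>N}c_k.$$

Hence $V\Phi$ is Donsker. Moreover, $\|V\phi-\phi\|_F\le2\operatorname{dist}(\phi,\mathcal N)\le\varepsilon$ on $\Phi$. Take $U=VU_0$. ∎

### 3.3. Parametric families of distributions

For parametric families the rotation can be written explicitly and made continuous in the parameter. We work in $L_2=L_2([0,1]^d)$, with $\sigma$ defined by (4) from the Rademacher functions of the first coordinate.

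As in [11], we use the reflections $K_a=I-2a\langle a,\cdot\rangle/\|a\|^2$. The reflection which exchanges two unit vectors is discontinuous where they coincide. The shift removes this singularity.

**Lemma 3.** *For $\|q\|=1$, the operator $W(q)=K_{q+\sigma q}K_{\sigma q+r_0}\,\sigma$ is an isometry of $L_2$ onto $q^\perp$. It is norm-continuous in $q$, and $W(q)-\sigma$ has rank at most $2$.*

*Proof.* We have $\sigma q\perp r_0$, and (4) shows that $\sigma q=-q$ only for $q=0$. So both reflections are defined and continuous on the whole unit sphere. Since $K_{a+b}a=-b$ for unit vectors $a$ and $b$, their product takes $r_0$ first to $-\sigma q$ and then to $q$. It therefore maps $r_0^\perp$, the range of $\sigma$, onto $q^\perp$. Each reflection differs from $I$ by rank one. ∎

Let $f_\theta$, $\theta\in\Theta$, be a regular family of Lebesgue densities in the sense of [5, Section 2.1]. This means that $\Theta\subset\mathbb R^\kappa$ is open, that $\theta\mapsto\sqrt{f_\theta}\in L_2(dx)$ is continuously differentiable, and that the information matrix $\Gamma_\theta$ is nonsingular. Let $q_{1\theta},\dots,q_{\kappa\theta}$ be the coordinates of the score, normalized by $\Gamma_\theta^{-1/2}$.

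Let $\tau_\theta$ be the Rosenblatt transformation [17]. Then $L_\theta\psi=\psi\circ\tau_\theta$ is unitary from $L_2$ onto $L_2(F_\theta)$. Put $\tilde q_{i\theta}=L_\theta^{-1}q_{i\theta}$ and

$$W_0=\sigma,\qquad W_i=W_{i-1}\,W(W_{i-1}^*\tilde q_{i\theta}),\qquad i=1,\dots,\kappa.$$

By induction, $W_i$ is an isometry onto $\{1,\tilde q_{1\theta},\dots,\tilde q_{i\theta}\}^\perp$. Write $W^\theta=W_\kappa$. Then $U_\theta=L_\theta W^\theta$ is a rotation, with $G$ uniform and $S_G=\{0\}$. Define

$$w_n(\psi,\theta)=n^{-1/2}\sum_{i=1}^n(U_\theta\psi)(X_i).$$

Following Le Cam, we round the estimator to the grid $n^{-1/2}\mathbb Z^\kappa$.

**Theorem 5.** *Let $\hat\theta_n$ be any $\sqrt n$-consistent estimator with values in this grid. Under $F_\theta$, for every class $\Psi$ which is Donsker for the uniform distribution,*

$$|w_n(\cdot,\hat\theta_n)-v_n(U_\theta\,\cdot)|_\Psi\to0\quad\text{in probability},$$

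*and $w_n(\cdot,\hat\theta_n)$ converges in $\ell^\infty(\Psi)$ to standard Brownian motion. If $\Psi$ is only pregaussian, the same holds with $U_\theta V$ in place of $U_\theta$, where $V$ is a unitary operator on $L_2$ depending only on $\Psi$.*

*Proof. Continuity.* Put $J_\theta\psi=(\psi\circ\tau_\theta)\sqrt{f_\theta}$, an isometry into $L_2(dx)$. The coordinates of $\tau_\theta$ are conditional distribution functions. Comparing conditional densities gives

$$E_\theta|\tau_{\theta',i}(X)-\tau_{\theta,i}(X)|\le2\|f_{\theta'}-f_\theta\|_1.$$

Thus $J_\theta\psi$ is continuous in $\theta$ for continuous $\psi$, and by isometry for all $\psi$. By regularity, $J_\theta\tilde q_{i\theta}=q_{i\theta}\sqrt{f_\theta}$ is continuous too. Therefore

$$\|\tilde q_{i\theta'}-\tilde q_{i\theta}\|=\|J_{\theta'}\tilde q_{i\theta'}-J_{\theta'}\tilde q_{i\theta}\|\to0\qquad(\theta'\to\theta).$$

By Lemma 3, $(U_\theta\psi)\sqrt{f_\theta}=J_\theta W^\theta\psi$ is continuous in $\theta$.

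*A fixed function.* With probability arbitrarily close to $1$, $\hat\theta_n$ takes one of a bounded number of values, all within $O(n^{-1/2})$ of $\theta$. So it suffices to treat deterministic sequences $\theta_n=\theta+O(n^{-1/2})$. For these, $F_{\theta_n}^n$ and $F_\theta^n$ are mutually contiguous.

Fix $\psi$, and write $h_n=U_{\theta_n}\psi$ and $h=U_\theta\psi$. Choose a bounded $b$ with $\|b-h\|_{F_\theta}\le\varepsilon$. Then

$$w_n(\psi,\theta_n)-w_n(\psi,\theta)=v_{nF_{\theta_n}}(h_n-b)+v_{nF_\theta}(b-h)-\sqrt n\int b\,d(F_{\theta_n}-F_\theta).$$

By the continuity just proved, the first term has variance at most $\varepsilon^2+o(1)$ under $F_{\theta_n}$. The second has variance at most $\varepsilon^2$ under $F_\theta$. The third is $O(\varepsilon)+o(1)$, by differentiability and because $h$ is orthogonal to the scores. Let $\varepsilon=\varepsilon_n\to0$ slowly enough. By contiguity, the difference tends to $0$ in probability.

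*Equicontinuity.* Under $F_{\theta_n}$, the process $w_n(\cdot,\theta_n)$ is distributed as $u_n(W^{\theta_n}\cdot)$, where $u_n$ is the uniform empirical process. The operator $W^{\theta_n}-\sigma^{\kappa+1}$ has rank at most $2\kappa$ and norm at most $2$, and $\sigma^{\kappa+1}-I$ is dominated. Hence $W^{\theta_n}-I$ is dominated with a constant independent of $\theta_n$.

It follows that $|w_n(\cdot,\theta_n)|_{\Psi_{\delta_n}}\to0$ in probability whenever $\delta_n\to0$. This holds under $F_{\theta_n}$, and by contiguity under $F_\theta$. It applies in particular to $\theta_n\equiv\theta$. Together with the preceding step and total boundedness of $\Psi$, this proves both assertions for Donsker classes.

For pregaussian $\Psi$, Theorem 4 gives an isometry $U$ of $L_2$ onto $r_0^\perp$ with $U\Psi$ Donsker. Then $V=\sigma^*U$ is unitary, and $V\Psi$ is Donsker because $\sigma^*-I$ is dominated. Apply the first part to $V\Psi$. ∎

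### 3.4. Estimated parameters of infinite dimension

The subspace in Lemma 2 is selected with knowledge of $F$. When $S_F$ is infinite-dimensional and $F$ is unknown, we avoid this selection by random orthogonal matrices. For their use in improving maximal inequalities for orthonormal systems, see [16] and the references there.

Let $h_k$ be an orthonormal basis of $H_F$, and let $\hat h_{mk}$ be estimators of these functions based on $m$ observations. Put

$$\delta_{mk}=\|\hat h_{mk}-h_k\|_F+\sqrt m\,\Big|\int\hat h_{mk}\,dF\Big|.$$

We assume that, as $m\to\infty$,

$$\text{(a)}\ \ \delta_{mk}=o_P(1)\text{ for each }k,\qquad\qquad\text{(b)}\ \ \sup_k\delta_{mk}=O_P(1).$$

Condition (a) is the usual one for estimating a single influence function by sample splitting [15, 18]. No entropy condition is imposed. Divide the sample into halves and set

$$T_{nk}=n^{-1/2}\sum_{i=1}^n\hat h_k^{(i)}(X_i),$$

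where $\hat h_k^{(i)}$ is computed from the half not containing $X_i$.

Let $\Pi_G\Psi$ be pregaussian, and let $e_k$ be an orthonormal basis of $H_G$. If $P_N$ projects onto the closed span of the $e_k$ with $k>N$, then $\gamma(P_N\Psi)\to0$. This follows from (2) on comparing $\Pi_G\Psi$ with a finite $\delta$-net. We can therefore divide the indices into consecutive finite blocks $I_0,I_1,\dots$ such that

$$\sum_jEp_j(\mathbf g)<\infty,\qquad\text{where }\ p_j(y)=\sup_{\psi\in\Psi}\Big|\sum_{k\in I_j}\langle\psi,e_k\rangle_G\,y_k\Big|$$

and $\mathbf g$ is standard normal. The blocks do not depend on the hypothesis.

Let $O_0=I$. Let $O_j$, $j\ge1$, be Haar distributed orthogonal matrices of order $|I_j|$, drawn once and independently of the data. Define

$$\tilde v_n(\psi)=\sum_{j\le j_n}\sum_{k,k'\in I_j}\langle\psi,e_k\rangle_G\,(O_j)_{kk'}T_{nk'}.$$

This is the empirical version of the rotation $U_O$ given by $U_Oe_k=\sum_{k'\in I_j}(O_j)_{kk'}h_{k'}$ for $k\in I_j$.

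**Theorem 6.** *Assume (a) and (b), and let $j_n\to\infty$ at any rate. Then $|\tilde v_n-v_n(U_O\,\cdot)|_\Psi\to0$ in probability, and $\tilde v_n\Rightarrow\hat v_G$ in $\ell^\infty(\Psi)$. The conditional law of $\tilde v_n$, given the matrices, converges in probability to the same limit.*

*Proof.* For $j\ge1$ and a fixed vector $y$, rotation invariance gives

$$Ep_j(O_jy)=|y|\,Ep_j(\mathbf g)/E|\mathbf g|,\qquad\text{with }\ E|\mathbf g|\ge\sqrt{2|I_j|/\pi}.$$

Hence there are constants $c_j$, $j\ge0$, with $\sum c_j<\infty$, such that

$$Ep_j(O_jY)\le c_j\max_{k\in I_j}(EY_k^2)^{1/2} \tag{10}$$

for every random vector $Y$ independent of $O_j$.

Apply (10) to $Y_k=v_n(h_k)$. The blocks $j>N$ contribute at most $\sum_{j>N}c_j$ to $E|v_n(U_O\,\cdot)|_\Psi$, uniformly in $n$. For each value of the matrices, the sum over $j\le N$ converges to the corresponding partial sum of $\hat v_G$, by the central limit theorem. This proves conditional convergence of $v_n(U_O\,\cdot)$, in probability, and hence its unconditional convergence. It also shows that the blocks beyond $j_n$ are negligible.

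Next, $T_{nk}-v_n(h_k)$ is a sum of two terms, one from each half of the sample. Given the other half, of size $m$, each term has second moment at most $2\delta_{mk}^2$. By (10), its conditional expected contribution to the supremum is at most

$$\sqrt2\sum_jc_j\max_{k\in I_j}\delta_{mk}.$$

This tends to $0$ in probability: use (a) for $j\le N$ and (b) for the remaining terms. ∎

As an illustration, let $\mathcal S$ be a linear space of bounded functions on $[0,1]^d$ containing the constants, and consider the hypothesis $\log f\in\mathcal S$. Sums of arbitrary bounded functions of prescribed groups of coordinates give nonparametric graphical models, and models without higher-order interactions.

Here $S_F$ is the closure of $\mathcal S$. Suppose $\mathcal S^\perp\subset L_2(dx)$ is infinite-dimensional, with orthonormal basis $a_k$. Gram–Schmidt orthogonalization of the $a_k/f$ in $L_2(F)$ gives a basis $h_k(f)$ of $H_F$.

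**Corollary 7.** *Suppose the density estimator $\hat f_m$ satisfies the hypothesis, and $\Delta=\log(f/\hat f_m)$ obeys $\|\Delta\|_\infty=O_P(1)$ and $\|\Delta\|_4=o_P(m^{-1/4})$. Then Theorem 6 applies with $\hat h_{mk}=h_k(\hat f_m)$.*

*Proof.* We have $\|\hat h_{mk}\|_F^2\le e^{\|\Delta\|_\infty}$. Since $1+\Delta\in\mathcal S$, the Cauchy–Schwarz inequality gives, uniformly in $k$,

$$\Big|\int\hat h_{mk}\,dF\Big|=\Big|\int\hat h_{mk}(e^\Delta-1-\Delta)\hat f_m\,dx\Big|=O_P(\|\Delta\|_4^2)=o_P(m^{-1/2}).$$

By dominated convergence, $a_k/\hat f_m\to a_k/f$ in $L_2$ and $\int a_ja_k/\hat f_m\to\int a_ja_k/f$, both in probability. Thus $\|\hat h_{mk}-h_k(f)\|_F=o_P(1)$ for each $k$. ∎

## 4. Some counterexamples

The first example compares Corollary 3 with the transformation of [11], which differs from multiplication by $l$ by an operator of finite rank.

**Proposition 8.** *Let $F$ and $G$ be equivalent and without atoms, and suppose $\log l$ is not essentially bounded. There is a $G$-Donsker class $\Psi$ such that $l\Psi$ is not $F$-Donsker. Hence $\hat v_n(\hat K(l\,\cdot))$ does not converge to $\hat v_G$ on $\Psi$.*

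*Proof.* The sets $\{\lambda\le l<2\lambda\}$ have positive measure for infinitely many $\lambda\in2^{\mathbb Z}$. Form disjoint groups $\Lambda_k$ of such $\lambda$, with $|\Lambda_k|=k$. Choose powers of two $t_k\to\infty$, and put $c_\lambda=t_k/\lambda$ for $\lambda\in\Lambda_k$. If the $t_k$ increase fast enough, the $c_\lambda$ are distinct powers of two, and there are sets

$$B_\lambda\subset\{\lambda\le l<2\lambda\},\qquad G(B_\lambda)=1/(kc_\lambda^2).$$

Cut $B_\lambda$ into finitely many pieces $B$ with $G(B)\le1/(k^3c_\lambda^2)$. Let $\Psi$ consist of all the functions $c_\lambda\mathbf 1_B$.

Consider the functions with $k\ge N$. Summing over those with $c_\lambda\le\sqrt n$, we get

$$\sum Ev_{nG}(c_\lambda\mathbf 1_B)^4\le\sum c_\lambda^4\Big(\frac{G(B)}n+3G(B)^2\Big)\le\frac4{3N}+3\sum_{k\ge N}k^{-3}.$$

Summing over the others, we get

$$\sum E|v_{nG}(c_\lambda\mathbf 1_B)|\le\sum_\lambda\frac{2\sqrt n}{kc_\lambda}\le\frac4N.$$

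Both bounds are uniform in $n$, and only finitely many functions have $k<N$. So $\Psi$ is $G$-Donsker.

However, the envelope of $l\Psi$ is at least $t_k$ on $\bigcup_{\lambda\in\Lambda_k}B_\lambda$. This set has $F$-measure at least $\sum_{\lambda\in\Lambda_k}G(B_\lambda)/(4\lambda^2)=1/(4t_k^2)$, which violates (3). ∎

One might hope that, for infinite-dimensional $S_F$ too, some single rotation preserves all Donsker classes. This is false. Thus the condition on $\hat v_n$ in Theorem 2(iii) cannot be replaced by the Donsker property of $\Psi$, and the rotation in Theorem 4 must in general depend on the class.

**Proposition 9.** *Let $F$ be uniform on $[0,1]$. There is a subspace $S_F$ such that, for every $(G,S_G)$ and every rotation $U$, some $G$-Donsker class $\Psi$ has an image $U\Psi$ which is not $F$-Donsker.*

*Proof.* For $N=4^k$, let $z_1,\dots,z_{2N}$ be the standard basis of $\mathbb R^N$ together with the normalized columns of a Hadamard matrix. Then

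$$\sum_mz_mz_m^T=2I,\qquad|z_m^Tz_{m'}|\le N^{-1/2}\quad(m\ne m').$$

Take disjoint intervals $A_k$ of length $2^{-k}$. Let the vector function $Y_k$ vanish off $A_k$ and take the values $\pm(2^kN)^{1/2}z_m$ on $4N$ equal parts of $A_k$. The coordinates of all the $Y_k$ are centred and orthonormal. Let $H_F$ be their closed span.

Given $U$, fix $k$ and put $\xi=U^*Y_k$, coordinatewise. The coordinates of $\xi$ are orthonormal in $L_2(G)$. With $\eta^2=4N^{-1/2}$, define

$$b_m=z_m^T\xi,\qquad\psi_{km}=N^{-1/2}b_m\mathbf 1\{|b_m|\le\eta|\xi|\}.$$

These $2N$ functions have the envelope $\eta|\xi|/\sqrt N$, whose norm is $\eta=2^{1-k/2}$. Symmetrization and the maximal inequality for Rademacher sums give

$$\sup_nE\max_m|v_{nG}(\psi_{km})|\le2\eta\sqrt{2\log(4N)}.$$

This is summable in $k$, so $\Psi=\{\psi_{km}\}$ is $G$-Donsker.

At a point where $\xi\ne0$, let $M$ be the set of $m$ with $|b_m|>\eta|\xi|$. The Gram matrix of the $z_m$, $m\in M$, has norm at most $1+|M|N^{-1/2}$. Hence

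$$|M|\eta^2|\xi|^2\le\sum_{m\in M}b_m^2\le(1+|M|N^{-1/2})|\xi|^2.$$

It follows that $|M|N^{-1/2}\le1/3$, and so $\sum_{m\in M}b_m^2\le\frac43|\xi|^2$.

The numbers $\beta_m=\sqrt N\langle\psi_{km},b_m\rangle_G$ lie in $[0,1]$. By the last bound, their sum is at least $2N-\frac43N$. So at least a fifth of them are at least $1/6$.

On the parts of $A_k$ corresponding to $\pm z_m$, we have

$$U\psi_{km}=\langle\psi_{km},\xi\rangle_G^T\,Y_k=\pm2^{k/2}\beta_m.$$

The envelope of $U\Psi$ is therefore at least $2^{k/2}/6$ on a set of measure at least $2^{-k}/5$. This violates (3). ∎

Finally, condition (b) cannot be dropped from Theorem 6, whatever construction is used. The argument masks alternatives by distant atoms, as in [2].

Let $X=(Z,Y)$, where $Z$ takes each value $1,2,\dots$ with positive probability. The hypothesis is that, given each value of $Z$, the variable $Y$ is bounded, nondegenerate and has mean zero. The constants and the scores of bounded perturbations of the density span $S_F=\{a:E(aY\mid Z)=0\}$. So $H_F$ has the basis

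$$h_k=Y\mathbf 1_{\{Z=k\}}/s_k,\qquad s_k^2=EY^2\mathbf 1_{\{Z=k\}}.$$

Estimating $s_k^2$ by the sample moment gives (a) under every $F$ in the hypothesis.

**Proposition 10.** *Suppose $\Pi_G\Psi$ spans a dense subspace of $H_G$. There are no statistics $\tilde v_n(\psi)$ such that, under every $F$ in this hypothesis, $|\tilde v_n|_\Psi=O_P(1)$ and, for some rotation $U$,*

$$\tilde v_n(\psi)=v_n(U\psi)+o_P(1)\qquad\text{for each }\psi\in\Psi.$$

*This remains true if the statistics and $U$ may depend on an independent randomization.*

*Proof.* Suppose such statistics exist. Start from a distribution $F^{(0)}$ under which $Y$ is a symmetric sign independent of $Z$, and put $n_0=1$. We construct $F^{(k)}$ in the hypothesis by changing $F^{(k-1)}$ only on $\{Z=k\}$.

Consider the local alternatives to $F^{(k-1)}$ given by

$$P(Y=\pm1\mid Z=k)=(1\pm c/\sqrt n)/2.$$

For every realization of the rotation $U$ belonging to $F^{(k-1)}$, some $\psi\in\Psi$ has $\langle U\psi,h_k\rangle\ne0$. With probability above $9/10$, such a $\psi$ lies in a fixed finite subclass. By (1) and contiguity, we can therefore choose $c$ so that $P(|\tilde v_n|_\Psi>k)>3/4$ under these alternatives for all large $n$.

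Fix a large $n_k>n_{k-1}$. In the alternative for $n=n_k$, restore the zero conditional mean by moving a sufficiently small mass to a distant negative point. We obtain $F^{(k)}$ in the hypothesis with

$$P_{F^{(k)}}(|\tilde v_{n_k}|_\Psi>k)>\frac34,\qquad d_{TV}(F^{(k)},F^{(k-1)})\le\frac{2^{-k}}{4n_{k-1}}.$$

Each conditional law is changed only once, so the limit $F$ of the $F^{(k)}$ satisfies the hypothesis. Also $n_k\,d_{TV}(F,F^{(k)})\le1/4$. Hence $P_F(|\tilde v_{n_k}|_\Psi>k)>1/2$ for all $k$, a contradiction. ∎

## References

1. Aldous, D.J. (1977). Limit theorems for subsequences of arbitrarily-dependent sequences of random variables. *Z. Wahrsch. Verw. Gebiete* **40** 59–82.
2. Bahadur, R.R. and Savage, L.J. (1956). The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.* **27** 1115–1122.
3. Berkes, I. and Péter, E. (1986). Exchangeable random variables and the subsequence principle. *Probab. Theory Related Fields* **73** 395–413.
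4. Berkes, I. and Philipp, W. (1979). Approximation theorems for independent and weakly dependent random vectors. *Ann. Probab.* **7** 29–54.
5. Bickel, P.J., Klaassen, C.A.J., Ritov, Y. and Wellner, J.A. (1993). *Efficient and Adaptive Estimation for Semiparametric Models.* Johns Hopkins Univ. Press.
6. Bickel, P.J., Ritov, Y. and Stoker, T.M. (2006). Tailor-made tests for goodness of fit to semiparametric hypotheses. *Ann. Statist.* **34** 721–741.
7. Can, S.U., Khmaladze, E.V. and Laeven, R.J.A. (2026). Goodness-of-fit testing for point processes in large populations. arXiv:2605.15814.
8. Gaposhkin, V.F. (1966). Lacunary series and independent functions. *Russian Math. Surveys* **21**, no. 6.
9. Khmaladze, E.V. (1981). Martingale approach in the theory of goodness-of-fit tests. *Theory Probab. Appl.* **26** 240–257.
10. Khmaladze, E.V. (1993). Goodness of fit problem and scanning innovation martingales. *Ann. Statist.* **21** 798–829.
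11. Khmaladze, E.V. (2016). Unitary transformations, empirical processes and distribution free testing. *Bernoulli* **22** 563–588.
12. Khmaladze, E.V. (2017). Distribution free testing for conditional distributions given covariates. *Statist. Probab. Lett.* **129** 348–354.
13. Khmaladze, E.V. (2020). Distribution free testing for linear regression. Extension to general parametric regression. arXiv:2002.02594.
14. Khmaladze, E.V. and Koul, H.L. (2009). Goodness-of-fit problem for errors in nonparametric regression: Distribution free approach. *Ann. Statist.* **37** 3165–3185.
15. Klaassen, C.A.J. (1987). Consistent estimation of the influence function of locally asymptotically linear estimators. *Ann. Statist.* **15** 1548–1562.
16. Lewko, A. and Lewko, M. (2012). Orthonormal systems in linear spans. arXiv:1205.2420.
17. Rosenblatt, M. (1952). Remarks on a multivariate transformation. *Ann. Math. Statist.* **23** 470–472.
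18. Schick, A. (1986). On asymptotically efficient estimation in semiparametric models. *Ann. Statist.* **14** 1139–1151.
19. Song, K. (2010). Testing semiparametric conditional moment restrictions using conditional martingale transforms. *J. Econometrics* **154** 74–84.
20. van der Vaart, A.W. and Wellner, J.A. (1996). *Weak Convergence and Empirical Processes.* Springer.
21. Zhang, X. and Algeri, S. (2025). A new class of asymptotically distribution-free smooth tests. arXiv:2508.01973.
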